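\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of Rado's Theorem for Exponential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $R\subseteq[n]\times[n]$ and integers $C_k(i,j)$, consider the equations
\[
X_i^{Y_1^{C_1(i,j)}\cdots Y_n^{C_n(i,j)}}=X_j,\qquad (i,j)\in R,
\]
in unknowns greater than $1$. Sahasrabudhe proved that such a system has a
monochromatic solution in every finite colouring of the natural numbers exactly
when a certain linear system does. We give a short, elementary proof of this
theorem. The main step takes half a page, and uses one application of van der
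Waerden's theorem and one of the partition regularity of the linear system.
\end{abstract}

\section{Introduction}

In 2011, Sisto \cite{Si} showed that whenever the natural numbers are coloured
with two colours, some triple $a,b,a^b$ with $a,b>1$ is monochromatic. Brown
\cite{Br} found an elementary proof, and Sahasrabudhe \cite{SaPatterns}
extended the result to any finite number of colours. In a second paper
\cite{Sa}, Sahasrabudhe obtained an exponential counterpart of Rado's
classification \cite{Ra} of the partition regular linear systems. That
counterpart is the subject of this note.

The theorem on triples now has several short proofs. Di Nasso and Ragosta
\cite{DR1} gave one using ultrafilters, and went on to find infinite
exponential patterns by means of central sets \cite{DR2}. Goswami and Patra
\cite{GP} gave two more, using multiplicatively piecewise syndetic sets. For
the classification of systems, however, the only proof we know of is the
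original one. It constructs a sequence of limit colourings by induction, and
each step calls on van der Waerden's theorem and on a family of product
colourings. We shall replace this construction by a direct argument.

We first fix some terminology. Write $\N=\{1,2,\ldots\}$,
$[N]=\{1,\ldots,N\}$ and $m[N]=\{m,2m,\ldots,Nm\}$; we call the last of these a
\emph{dilate} of $[N]$. An \emph{$r$-colouring} is a map into $[r]$. A family of
finite tuples of natural numbers is \emph{partition regular} if, for every $r$
and every $r$-colouring of $\N$, it has a member whose entries share a colour.
A system of equations is partition regular if its family of solutions is.

Let $R\subseteq[n]\times[n]$, and let $C_1(e),\ldots,C_n(e)$ be integers for
each $e\in R$. The \emph{exponential system} $\mathcal{E}$ is
\begin{equation}\label{eq:E}
X_i^{Y_1^{C_1(e)}\cdots Y_n^{C_n(e)}}=X_j\qquad\text{for } e=(i,j)\in R,
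\end{equation}
where $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ range over the integers greater than $1$.

Regard $R$ as the edge set of a directed graph on $[n]$, and attach to each
edge the linear form $\ell_e(y)=C_1(e)y_1+\cdots+C_n(e)y_n$. By a \emph{cycle}
we mean a cycle of the underlying undirected multigraph, so a loop is a cycle,
as is a pair of opposite edges. Fix a direction of travel around each cycle
$\Gamma$, and let $\varepsilon_\Gamma(e)$ be $1$ or $-1$ according as the edge
$e\in\Gamma$ is traversed forwards or backwards. The \emph{associated linear
system} $\mathcal{L}$, in unknowns $y_1,\ldots,y_n\in\N$, is
\begin{equation}\label{eq:L}
\sum_{e\in\Gamma}\varepsilon_\Gamma(e)\,\ell_e(y)=0
\qquad\text{for every cycle }\Gamma.
\end{equation}

\begin{theorem}[Sahasrabudhe \cite{Sa}]\label{thm:main}
The system $\mathcal{E}$ is partition regular if and only if the system
$\mathcal{L}$ is partition regular.
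\end{theorem}

For instance, the system
\[
X_1^{Y_1}=X_2,\qquad X_2^{Y_2}=X_3,\qquad X_1^{Y_3^{\,q}}=X_3
\]
corresponds to $y_1+y_2=qy_3$. By Rado's theorem, it is therefore partition
regular for $q=1,2$ and for no other $q\in\N$.

The substance of Theorem~\ref{thm:main} is the ``if'' direction. As in
\cite{Sa}, it comes from a statement that lifts an arbitrary partition regular
family to an exponential one. We prove this statement in full generality too.

\begin{theorem}[Sahasrabudhe \cite{Sa}]\label{thm:lift}
Let $\mathcal{A}\subseteq\N^n$ be partition regular and let $W:\N^n\to\N$ be
any function. For every finite colouring of $\N$ there are
$z=(z_1,\ldots,z_n)\in\mathcal{A}$ and integers $a,b>1$ such that
\[
b^{z_1},\ldots,b^{z_n},\qquad a,\ a^{b},\ a^{b^2},\ldots,a^{b^{W(z)}}
\]
all have the same colour.
\end{theorem}

After taking logarithms, Theorem~\ref{thm:lift} asks for a dilate of some
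$z\in\mathcal{A}$ and a related geometric progression, both in one colour. Van
der Waerden's theorem supplies the progression, but gives no control over its
colour. Our idea is to work with a \emph{minimal} set $S$ of colours that covers
arbitrarily long dilates $m[N]$. A long dilate coloured from $S$ then contains
a dilated member of $\mathcal{A}$ in \emph{every} colour of $S$, with a uniform
bound on that member. So we may find the progression first, accept whichever
colour of $S$ it has, and find $z$ afterwards.

The closest earlier argument is the first proof in \cite[Section~2]{GP}, which
its authors credit to an anonymous contributor. It finds $x,y,x2^y$ in a
multiplicatively piecewise syndetic set by placing a geometric progression
inside a multiplicatively thick set, as we also do. It relies on the $IP_r^*$
form of van der Waerden's theorem and on the existence of $IP_r$ sets in
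multiplicatively piecewise syndetic sets. We need neither of these, and we
handle arbitrary $\mathcal{A}$ and $W$.

Our individual tools are standard. Lemma~\ref{lem:minimal} is a multiplicative
form of the usual proof that some colour class is piecewise syndetic, a fact
that goes back to Brown \cite{Br71}. Colouring a number by a multiplier that
sends it into a given set is the usual link between partition regularity and
multiplicative syndeticity; see Chapman \cite{Ch} and Bergelson and Richter
\cite[Section~5]{BR}. Finding a progression and then examining the multiples of
its common difference is the classical route from van der Waerden's theorem to
Brauer's; see \cite{GRS}. The passage to powers of $2$ and the deduction of
Theorem~\ref{thm:main} from Theorem~\ref{thm:lift} are Sahasrabudhe's, and we
have only shortened the latter. Our contribution is the proof of
Theorem~\ref{thm:lift}.

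Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:lift} proves
Theorem~\ref{thm:lift}, and Section~\ref{sec:main} proves
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The one result that we use without proof is van der Waerden's theorem
\cite{vdW}, in its usual finite form.

\begin{theorem}\label{thm:vdw}
For all $r,L\in\N$ there is $D\in\N$ such that every $r$-colouring of $[D]$ is
constant on some progression $\{t,t+d,\ldots,t+Ld\}\subseteq[D]$ with $d\geq1$.
\end{theorem}

We also need the familiar compactness principle.

\begin{fact}\label{fact:compact}
If $\mathcal{A}\subseteq\N^n$ is partition regular and $K\in\N$, then there is
$P\in\N$ such that every $K$-colouring of $[P]$ has a monochromatic member of
$\mathcal{A}\cap[P]^n$.
\end{fact}

\begin{proof}
Otherwise every $[P]$ has a $K$-colouring with no such member, and K\H{o}nig's
lemma gives a $K$-colouring of $\N$ with no monochromatic member of
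$\mathcal{A}$.
\end{proof}

The next lemma provides the minimal set of colours described above.

\begin{lemma}\label{lem:minimal}
For every colouring $\chi:\N\to[r]$ there are $S\subseteq[r]$ and $K\in\N$ with
the following properties.
\begin{enumerate}
\item[\textup{(i)}] For every $N\in\N$ there is $m\in\N$ with
$\chi(m[N])\subseteq S$.
\item[\textup{(ii)}] For every $m\in\N$, if $\chi(m[K])\subseteq S$ then
$\chi(m[K])=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $[r]$ satisfies (i); let $S$ be a minimal subset that does. For each
$c\in S$ the set $S\setminus\{c\}$ fails (i), so there is $K_c$ such that no
dilate of $[K_c]$ has all its colours in $S\setminus\{c\}$. Then
$K=\max_{c\in S}K_c$ satisfies (ii).
\end{proof}

\section{Lifting partition regular families}\label{sec:lift}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $f$ be an $r$-colouring of $\N$ and put $\chi(x)=f(2^x)$. Take $S$ and $K$
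from Lemma~\ref{lem:minimal}, and take $P$ from Fact~\ref{fact:compact} for $K$
colours. Put
\[
L=K\max_{z\in[P]^n}W(z),
\]
and take $D$ from Theorem~\ref{thm:vdw} for $r$ and $L$. Using (i) twice,
choose first $m$ and then $u$ so that
\[
\chi\bigl(m[DPK]\bigr)\subseteq S
\qquad\text{and}\qquad
\chi\bigl(u[2^{mD}]\bigr)\subseteq S.
\]

We begin with the progression. By the choice of $u$, the colouring
$s\mapsto\chi(u2^{ms})$ of $[D]$ takes its values in $S$. Van der Waerden's
theorem therefore gives $t,d\in[D]$ and a colour $c\in S$ with
\begin{equation}\label{eq:prog}
\chi\bigl(u2^{m(t+jd)}\bigr)=c\qquad\text{for }0\leq j\leq L.
\end{equation}

Next we find $z$. For each $x\in[P]$, the dilate $mdx[K]$ lies inside $m[DPK]$,
so by (ii) it contains a number of colour $c$. Choose $g(x)\in[K]$ with
$\chi(mdx\,g(x))=c$. Now $g$ is a $K$-colouring of $[P]$, so there is
$z\in\mathcal{A}\cap[P]^n$ on whose entries $g$ takes a single value $h\in[K]$.
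Thus
\begin{equation}\label{eq:sol}
\chi(mdhz_i)=c\qquad\text{for }i\in[n].
\end{equation}

Set $a=2^{u2^{mt}}$ and $b=2^{mdh}$, both of which exceed $1$. By
\eqref{eq:sol}, $f(b^{z_i})=c$ for every $i$. If $0\leq j\leq W(z)$, then
$hj\leq L$, and \eqref{eq:prog} gives
\[
f\bigl(a^{b^j}\bigr)=\chi\bigl(u2^{m(t+hjd)}\bigr)=c.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose first that $\mathcal{L}$ is partition regular, and let
$\mathcal{A}\subseteq\N^n$ be its set of solutions. We claim that for each
$z\in\mathcal{A}$ there are $p_1,\ldots,p_n\in\N$, depending on $z$, with
\begin{equation}\label{eq:pot}
p_j-p_i=\ell_e(z)\qquad\text{for every }e=(i,j)\in R.
\end{equation}
Indeed, take a maximal set $F\subseteq R$ containing no cycle. Working outwards
from a root in each tree of $F$, choose integers $p_i$ satisfying
\eqref{eq:pot} on $F$. Any other edge $e$ lies on a cycle whose remaining edges
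belong to $F$. The signed sum of either side of \eqref{eq:pot} around this
cycle is zero, on the left by telescoping and on the right by \eqref{eq:L}.
Hence \eqref{eq:pot} holds for $e$ as well. Adding a constant to all the $p_i$
makes them positive, which proves the claim.

Fix such a choice for each $z\in\mathcal{A}$ and let $W(z)=\max_i p_i$; let
$W=1$ outside $\mathcal{A}$. Given a finite colouring, take $z,a,b$ from
Theorem~\ref{thm:lift} and put
\[
X_i=a^{b^{p_i}},\qquad Y_i=b^{z_i}\qquad\text{for }i\in[n].
\]
These numbers exceed $1$ and share a colour. They solve $\mathcal{E}$, since
for $e=(i,j)\in R$ we have
\[
X_i^{Y_1^{C_1(e)}\cdots Y_n^{C_n(e)}}=a^{b^{p_i+\ell_e(z)}}=a^{b^{p_j}}=X_j.
\]

Conversely, suppose that $\mathcal{E}$ is partition regular, and let $\chi$ be
a finite colouring of $\N$. Let $\Omega(x)$ count the prime factors of $x$ with
multiplicity, and extend $\Omega$ to a homomorphism from the multiplicative
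group of positive rationals to $\Z$. Colour each $x>1$ by $\chi(\Omega(x))$,
colour $1$ arbitrarily, and take a monochromatic solution of $\mathcal{E}$. The
numbers $y_k=\Omega(Y_k)$ then lie in $\N$ and are monochromatic under $\chi$.
For $e=(i,j)\in R$, equation \eqref{eq:E} says that
\[
\prod_{k=1}^n Y_k^{C_k(e)}=\frac{\log X_j}{\log X_i}.
\]
The ratios on the right telescope around any cycle $\Gamma$, so
\[
\prod_{e\in\Gamma}\Bigl(\prod_{k=1}^n Y_k^{C_k(e)}\Bigr)^{\varepsilon_\Gamma(e)}=1.
\]
Applying $\Omega$ gives \eqref{eq:L}. Thus $(y_1,\ldots,y_n)$ is a
monochromatic solution of $\mathcal{L}$, and $\mathcal{L}$ is partition
regular. \qed

\medskip

We remark that Theorem~\ref{thm:main} in turn implies van der Waerden's
theorem, so an ingredient of that strength is unavoidable. The system
$X_1^{Y_1^{j-1}}=X_j$, $2\leq j\leq n$, has no cycles and is therefore
partition regular. Its solutions satisfy
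$\Omega(\Omega(X_j))=\Omega(\Omega(X_1))+(j-1)\Omega(Y_1)$. Hence a solution
that is monochromatic for $x\mapsto\chi(1+\Omega(\Omega(x)))$ yields an
$n$-term progression that is monochromatic for $\chi$.

\end{document}
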